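\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gu}{\mathsf{u}}
\newcommand{\gv}{\mathsf{v}}
\newcommand{\gw}{\mathsf{w}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\simp}{Simp}
\DeclareMathOperator{\chain}{Chain}
\DeclareMathOperator{\germ}{Germ}
\DeclareMathOperator{\sew}{sew}
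\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A sharp sewing lemma for rough forms]{A sharp sewing lemma for rough differential forms of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sewing lemma of Stepanov and Trevisan replaces an almost additive function of $k$-simplices, $k\le 2$, with an additive one, provided that its coboundary is of order higher than $k$ in the sense of Dini. For every $k$, we determine all pairs of moduli $(\phi,\psi)$ such that a coboundary of size $\phi(\diam)$ can be removed with an error of size $\psi(\diam)$, on a bounded convex set or on the whole space. The answer involves $k$ integral conditions, one for each positive dimension of a face. In particular, the sewing lemma holds without loss for an exponent $\gamma\ge 0$ if and only if $\gamma\notin\{1,\dots,k\}$, and at each of these $k$ exponents exactly one logarithm is lost. We also extend the original theorem, whose gauges may depend on the shape of the simplex, to every $k$, and replace all its continuity assumptions with one measurability assumption, which cannot be dropped. As an application, we define forms $f\,\dd g^1\wedge\dots\wedge\dd g^k$ below the Young--Z\"ust threshold.
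\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An expression $f\,\dd g^1\wedge\dots\wedge\dd g^k$ made of H\"older functions has no classical meaning, but one can usually guess the approximate value of its integral over a small $k$-simplex. The guess is a function $\omega$ of simplices, called a \emph{germ}. Unlike a true integral it is not additive, and the defect is measured by its coboundary $\delta\omega$. A sewing lemma states that a germ with a small defect is close to an additive, or \emph{regular}, germ $A$. For germs vanishing on degenerate simplices, called \emph{nonatomic}, it is an implication of the form
\begin{equation}\label{eq:question}
|\delta\omega|\le \phi(\diam)\quad\Longrightarrow\quad |\omega-A|\le C\,\psi(\diam)\ \text{ for some regular $A$.}
\end{equation}
The purpose of this paper is to decide for which $k$, $\phi$ and $\psi$ this is true.

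\subsection*{Known results}

\subsubsection*{Sewing on an interval}
For $k=1$ and $\phi(t)=\psi(t)=t^\gamma$ with $\gamma>1$, the implication~\eqref{eq:question} is the lemma of Gubinelli~\cite{Gub} and Feyel and de La Pradelle~\cite{FP}, which gives the Young integral~\cite{You}; see~\cite{FPM} for Dini moduli. Broux and Zambotti~\cite{BZ} showed that it remains true for $0<\gamma<1$, where $A$ is no longer unique, and that a logarithm is lost at $\gamma=1$. They deduced a constructive form of the extension theorem of Lyons and Victoir~\cite{LV}.

\subsubsection*{Sewing on simplices}
Stepanov and Trevisan~\cite{ST} introduced the language used here and proved a sewing lemma for $k\in\{1,2\}$, from which they recovered the two-dimensional integral of Z\"ust~\cite{Zus}. They assume that $\omega$ is continuous and nonatomic, and that $\delta\omega$ is bounded by a continuous gauge whose Dini series of order $k$ has a continuous sum. The gauge may depend on the shape of the simplex. Alberti, Stepanov and Trevisan~\cite[Appendix A]{AST} proved that dyadic sums converge for alternating $2$-germs in the plane which need not be nonatomic, under bounds by powers of the diameter. Chandra and Singh~\cite[Proposition 2.10]{CS} obtained a simplicial sewing lemma for every $k$, when the defect of additivity under subdivisions is controlled by $\diam^\gamma$ with $\gamma>k$. For other approaches to Z\"ust's integral, including sewing on dyadic cubes, see~\cite{Bou,Jaf}. All these higher dimensional results concern defects of order higher than $k$.

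\subsection*{A sharp sewing lemma}

\subsubsection*{Arbitrary moduli}
We prove that, on $\R^d$ or on a bounded convex set, of dimension at least $k$, the implication~\eqref{eq:question} holds if and only if $\phi\lesssim\psi$ and
\begin{equation}\label{eq:intro-cond}
\int_s^t\frac{\phi(\tau)}{\tau^{m+1}}\,\dd\tau\lesssim\frac{\psi(s)}{s^m}+\frac{\psi(t)}{t^m}\qquad\text{for $s<t$ and every $m=1,\dots,k$}
\end{equation}
(Theorems~\ref{thm:existence} and~\ref{thm:necessity}). No doubling or Dini condition is imposed on the moduli, and the germ need not even be measurable. The germ $A$ can be chosen to depend linearly on $\omega$. On bounded sets there is a smallest possible $\psi$, which we compute.

\subsubsection*{The critical exponents}
For $\phi(t)=\psi(t)=t^\gamma$, condition~\eqref{eq:intro-cond} says that $\gamma\notin\{1,\dots,k\}$. The obstruction at $\gamma=k$ is the expected one. Those at $\gamma=1,\dots,k-1$ have no counterpart on an interval: they come from thin simplices, which look $m$-dimensional over a long range of scales.

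\subsubsection*{Gauges depending on the shape}
In the Dini range we prove the theorem of~\cite{ST} for every $k$, on an arbitrary set, assuming only that either the gauge or $\delta\omega$ is Borel (Theorem~\ref{thm:dini}). Without such an assumption the statement is false. Nonatomicity can be removed as well, at the price of a coboundary (Theorem~\ref{thm:side}).

\subsubsection*{The method}
Below the exponent $k$, Riemann sums need not converge. In their place we use, for each scale $r$, a decomposition of a simplex $S$ into chains $\sigma^0S,\dots,\sigma^kS$ made of simplices of size at most $r$. Each $\sigma^mS$ is \emph{exactly} additive in $S$ and has total weight $O((\diam S/r)^m)$, whether $S$ is large or small compared with $r$. This splits the problem into $k+1$ series over the scales, each of which can be summed starting from its own best scale.

Several ingredients are classical. The decomposition is built with cones and with the forms of Weil and Whitney associated with a partition of unity~\cite{Wei,Whi}. Its additivity reflects the description of polytopes by flags of planes, as in~\cite{Dup}. The separate treatment of small and large scales is familiar from the reconstruction theorem~\cite{Hai} and from~\cite{BZ}, and our counterexamples generalize the germ $|t-s|\log|t-s|$ used in~\cite{BZ}. In the Dini range we use the edgewise subdivision~\cite{Fre,EG}, as do Chandra and Singh.

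\subsubsection*{Limitations}
Outside the Dini range we consider only convex sets. Below the exponent $k$ the regular germ is not unique, and our construction depends on choices, as it does for $k=1$.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:main} contains the main statements. Sections~\ref{sec:zust} and~\ref{sec:rough} apply them to H\"older forms above and below the Young--Z\"ust threshold. The decomposition of simplices is constructed in Appendix~\ref{app:dec}, and the theorems of Section~\ref{sec:main} are proved in Appendices~\ref{app:moduli} and~\ref{app:dini}.

\section{Simplices, germs and gauges}\label{sec:notation}

We mostly follow the terminology of~\cite{ST}. Throughout, $k\ge1$ and $D\subseteq\R^d$. The letter $\cc$ denotes constants depending only on $k$ and $d$, while $C$ may depend also on other fixed data. Planes are affine, and $0^0=1$.

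\subsection{Chains}
A \emph{$j$-simplex} in $D$ is an ordered list $S=[p_0\dots p_j]$ of points with $\conv S\subseteq D$. Its \emph{faces} are its nonempty sublists, and $\aff S$ is its affine hull. It is \emph{degenerate} if $\dim\aff S<j$. The set of $j$-simplices is $\simp^j(D)$, and the real vector space with this basis is $\chain^j(D)$. For a chain $Z$, we denote by $|Z|$ the chain whose coefficients are the absolute values of those of $Z$, and by $\norm{Z}$ the sum of these absolute values. The \emph{mesh} of $Z$ is the largest diameter of its simplices.

The boundary is $\partial[p_0\dots p_j]=\sum_i(-1)^i[p_0\dots\hat p_i\dots p_j]$, with $\partial=0$ on $0$-chains. The \emph{cone} $[p,Z]$ is obtained by writing $p$ in front of each simplex of $Z$. One has
\begin{equation}\label{eq:cone}
\partial[p,Z]=Z\quad\text{if $Z$ is a cycle,}
\end{equation}
where a cycle is a $j$-chain with $\partial Z=0$ if $j\ge1$, or a $0$-chain whose coefficients add up to zero.

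A $j$-chain $Z$ is \emph{null} if $\int_Z\alpha=0$ for every smooth $j$-form $\alpha$ on $\R^d$. Degenerate simplices are null, and so is the boundary of any null chain, by Stokes' theorem.

\subsection{Germs}
A \emph{$j$-germ} $\omega\in\germ^j(D)$ is a real function on $\simp^j(D)$, extended linearly to chains. We write $\omega(S)$ or $\ang{S,\omega}$ for its values. A linear map $\tau$ between spaces of chains has a dual, $\ang{S,\tau'\omega}=\ang{\tau S,\omega}$, and $\delta:=\partial'$. By~\eqref{eq:cone}, on a convex set every germ of positive degree with $\delta\omega=0$ is of the form $\delta\eta$. A germ is \emph{alternating} if it changes sign when two vertices are exchanged. The cup product of a $j$-germ $\omega$ and an $l$-germ $\eta$ is
\[
(\omega\cup\eta)([p_0\dots p_{j+l}])=\omega([p_0\dots p_j])\,\eta([p_j\dots p_{j+l}]),
\]
and it satisfies $\delta(\omega\cup\eta)=\delta\omega\cup\eta+(-1)^j\omega\cup\delta\eta$.

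\begin{definition}[regular germs]
A $j$-germ $\omega$ is \emph{nonatomic} if it vanishes on degenerate simplices, \emph{closed on $j$-planes} if $\delta\omega$ is nonatomic, and \emph{regular} if it has both properties.
\end{definition}

A germ that vanishes on null chains is regular. If a $j$-germ $\eta$ is closed on $j$-planes, then $\delta\eta$ is regular.

\begin{remark}[homotopies]\label{rem:homotopy}
Suppose that $\Id-\tau=\partial H+H\partial$ on $k$-chains, and that $HS$ lies in $\aff S$ for every $S$. Then every $k$-germ satisfies
\begin{equation}\label{eq:dual}
\omega=\tau'\omega+\delta H'\omega+H'\delta\omega .
\end{equation}
All the simplices of $HS$ are degenerate. Hence $H'\omega=0$ if $\omega$ is nonatomic, $H'\delta\omega=0$ if $\omega$ is closed on $k$-planes, and $\tau'\omega=\omega$ if $\omega$ is regular.
\end{remark}

\subsection{Gauges and moduli}
A \emph{gauge} is a nonnegative germ $\gv$. We let $[\omega]_\gv$ be the least constant $C$ such that $|\omega(S)|\le C\gv(S)$ for all $S$, and $[\omega]^\circ_\gv$ the least constant such that this holds for all \emph{degenerate} $S$; they are infinite if there is no such constant. Thus, for a $k$-germ, $[\delta\omega]^\circ_\gu$ involves only the restrictions of $\omega$ to $k$-planes.

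A \emph{modulus} is a continuous nondecreasing function $\phi\colon[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. We allow $\phi(0)>0$. We use the subscript $\phi$ for the gauge $\phi(\diam)$, and the subscript $\gamma$ for the gauge $\diam^\gamma$.

Let $2^{-n}S$ be the image of $S$ under the homothety of ratio $2^{-n}$ centred at its first vertex. A gauge $\gu$ is \emph{$j$-Dini} if it takes the same value on simplices of $D$ that are translates of each other, and $2^{nj}\gu(2^{-n}S)\to0$ for every $S$. It is \emph{strong $j$-Dini} if moreover
\[
\tilde\gu(S):=\sum_{n\ge0}2^{nj}\gu(2^{-n}S)<\infty\quad\text{for every $S$.}
\]
A $j$-Dini gauge is strong $(j-1)$-Dini. In~\cite{ST} Dini gauges are required to be invariant under all isometries, which we do not need. A $k$-germ $\omega$ is \emph{sewable} if $[\omega-A]_\gv<\infty$ for some regular $A$ and some $k$-Dini gauge $\gv$. We then write $\sew\omega:=A$; uniqueness is shown in Lemma~\ref{lem:riemann}.

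\subsection{Riemann sums}\label{sec:edgewise}
For an integer $N\ge1$, the hyperplanes on which some $t_i$ or some $t_i-t_l$ belongs to $N^{-1}\Z$ cut $\R^j$ into the simplices
\begin{equation}\label{eq:freud}
N^{-1}[z,\ z+e_{\pi(1)},\ \dots,\ z+e_{\pi(1)}+\dots+e_{\pi(j)}],
\end{equation}
where $z\in\Z^j$ and $\pi$ is a permutation. They form a triangulation of $\R^j$, and $\Delta^j=\{1\ge t_1\ge\dots\ge t_j\ge0\}$ is the union of $N^j$ of them~\cite{Fre,EG}. Given $S=[p_0\dots p_j]$, take the images of these $N^j$ simplices under $t\mapsto p_0+\sum_it_i(p_i-p_{i-1})$. We call them \emph{pieces}, and we let $E_NS$ be their sum, each being taken with the sign of its permutation. On $0$-chains $E_N=\Id$.

The vertices in~\eqref{eq:freud} increase coordinatewise, and the sign of $\pi$ is the orientation. So each interior $(j-1)$-face occurs in the boundary twice, with the same order of vertices and with opposite signs. The affine maps of $\Delta^{j-1}$ onto the faces of $\Delta^j$ (put $1$ in front, repeat a coordinate, or append $0$) preserve both the order and the triangulation. Therefore $\partial E_N=E_N\partial$. Similarly, the map $t\mapsto N^{-1}(z+\sum_it_ie_{\pi(i)})$ preserves the order and carries the triangulation with parameter $N'$ to that with parameter $NN'$, so $E_{N'}E_N=E_{NN'}$.

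Put $E:=E_2$; for $j=2$ this is the map $\operatorname{dya}^\dagger$ of~\cite{ST}. The consecutive edges of a piece of $E^nS$ are those of $S$, permuted and multiplied by $2^{-n}$. In particular the pieces have diameter at most $j2^{-n}\diam S$. Since $\Delta^j$ has interior points, there is $n_0=n_0(j)$ such that all permutations occur in $E^{n_0}$. Consequently,
\begin{equation}\label{eq:pieces}
\begin{gathered}
\text{for $n\ge n_0$, each piece of $E^nS$ is a translate of $2^{n_0-n}U$,}\\
\text{where $U$ is a piece of $E^{n_0}S$.}
\end{gathered}
\end{equation}

Define $h=0$ on $0$-chains and, inductively, $hS:=[p_0,\,S-ES-h\partial S]$. By induction the base of this cone is a cycle, and~\eqref{eq:cone} gives
\begin{equation}\label{eq:h}
\Id-E=\partial h+h\partial .
\end{equation}
The chain $hS$ is a signed sum of simplices whose vertices are fixed convex combinations of those of $S$. We denote by $h_+S$ and $E^n_+S$ the sums defining $hS$ and $E^nS$, with all signs replaced by $+$.

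\begin{lemma}[Riemann sums]\label{lem:riemann}
If $\rho\in\germ^j(D)$ and $[\rho]_\gv<\infty$ for a $j$-Dini gauge $\gv$, then $(E^n)'\rho\to0$ and $(E^n)'\delta\rho\to0$ pointwise. If $\omega$ is sewable, then $\sew\omega=\lim_n(E^n)'\omega$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pieces}, $|\ang{E^nS,\rho}|\le[\rho]_\gv2^{nj}\max_U\gv(2^{n_0-n}U)\to0$. Moreover $E'$ commutes with $\delta$. Finally, $E'A=A$ for regular $A$, by~\eqref{eq:h} and Remark~\ref{rem:homotopy}.
\end{proof}

In particular, the Stokes--Cartan formula $\sew\delta\eta=\delta\sew\eta$ holds in every degree when $\eta$ and $\delta\eta$ are sewable.

\section{Sewing theorems}\label{sec:main}

The four theorems of this section are proved in Appendices~\ref{app:moduli} and~\ref{app:dini}.

\subsection{Arbitrary moduli}

\begin{definition}[admissible pairs]
Let $L\in(0,\infty]$. A pair of moduli $(\phi,\psi)$ is \emph{$k$-admissible on $(0,L)$}, with constant $M$, if for all $0<s<t<L$ and all $m\in\{1,\dots,k\}$
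\begin{equation}\label{eq:adm}
\phi(t)\le M\psi(t)\qquad\text{and}\qquad\int_s^t\frac{\phi(\tau)}{\tau^{m+1}}\,\dd\tau\le M\left(\frac{\psi(s)}{s^m}+\frac{\psi(t)}{t^m}\right).
\end{equation}
\end{definition}

\begin{theorem}[sewing, existence]\label{thm:existence}
Let $D$ be convex and let $(\phi,\psi)$ be $k$-admissible on $(0,\diam D)$ with constant $M$. There is a linear map $\omega\mapsto R\omega\in\germ^k(D)$, defined on the $k$-germs with $[\delta\omega]^\circ_\phi<\infty$, such that
\begin{enumerate}[(i)]
\item $[R\omega]_\psi\le\cc M[\delta\omega]^\circ_\phi$;
\item $\omega-R\omega$ is closed on $k$-planes, and it is regular if $\omega$ is nonatomic;
\item $R\omega(S)$ depends only on the values of $\delta\omega$ on simplices in $D\cap\aff S$;
\item if $D$ is open and $\omega$ is continuous, then $R\omega$ is continuous.
\end{enumerate}
\end{theorem}

The converse holds even if one asks for much less.

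\begin{theorem}[sewing, necessity]\label{thm:necessity}
Let $D$ be $\R^d$ or a bounded convex set, of dimension at least $k$, and let $\phi$, $\psi$ be moduli. Suppose that for every continuous, alternating, nonatomic $\omega\in\germ^k(D)$ with $[\delta\omega]_\phi<\infty$ there is a regular $A$ with $[\omega-A]_\psi<\infty$. Then $(\phi,\psi)$ is $k$-admissible on $(0,\diam D)$.
\end{theorem}

\begin{remark}[locality]
One cannot replace $\aff S$ with $\conv S$ in Theorem~\ref{thm:existence}(iii). Indeed, Chevyrev and Ferrucci~\cite{CF} showed that for $k=1$ there is no homogeneous local sewing map for exponents $\gamma\le1$.
\end{remark}

\begin{corollary}[the whole range of exponents]\label{cor:powers}
Let $D$ be convex and $\gamma\ge0$.
\begin{enumerate}[(i)]
\item If $\gamma\notin\{1,\dots,k\}$, there is $C=C(k,d,\gamma)$ such that every $k$-germ satisfies
\[
\frac{[\omega]^\circ_\gamma+[\delta\omega]^\circ_\gamma}{k+3}\le\inf_{A\ \mathrm{regular}}[\omega-A]_\gamma\le C\bigl([\omega]^\circ_\gamma+[\delta\omega]^\circ_\gamma\bigr).
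\]
\item If $\gamma\in\{1,\dots,k\}$, Theorem~\ref{thm:existence} applies with $\phi(t)=t^\gamma$ and $\psi(t)=t^\gamma(1+|\log t|)$. On every $D$ as in Theorem~\ref{thm:necessity} there is a continuous, alternating, nonatomic $k$-germ $\omega$ with $[\delta\omega]_\gamma<\infty$ and $[\omega-A]_\gamma=\infty$ for all regular $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
The integral $\int_s^t\tau^{\gamma-m-1}\dd\tau$ is at most $(s^{\gamma-m}+t^{\gamma-m})/|\gamma-m|$ if $\gamma\neq m$, and equals $\log(t/s)$ if $\gamma=m$. So $(t^\gamma,t^\gamma)$ is admissible exactly in case (i), and the pair in (ii) is admissible. This proves (ii). For the upper bound in (i), let $\omega_0$ agree with $\omega$ on degenerate simplices and vanish on the others. Then $[\omega_0]_\gamma=[\omega]^\circ_\gamma$, $[\delta\omega_0]_\gamma\le(k+2)[\omega]^\circ_\gamma$, and Theorem~\ref{thm:existence} applies to the nonatomic germ $\omega-\omega_0$. The lower bound holds because $A$ and $\delta A$ vanish on degenerate simplices.
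\end{proof}

On a bounded set we may assume that $\phi$ is constant on $[\diam D,\infty)$, and there is a best error bound.

\begin{corollary}[optimal modulus]\label{cor:optimal}
Let $D$ be a bounded convex set of dimension at least $k$, let $L=\diam D$, and let $\phi$ be a modulus that is constant on $[L,\infty)$. Let $j$ be the largest $m\in\{1,\dots,k\}$ with $\int_0^1\phi(\tau)\tau^{-m-1}\dd\tau<\infty$, and $j=0$ if there is none. Put
\[
\bar\phi(t):=\phi(t)+t^j\int_0^t\frac{\phi(\tau)}{\tau^{j+1}}\,\dd\tau+t^{j+1}\int_t^\infty\frac{\phi(\tau)}{\tau^{j+2}}\,\dd\tau ,
\]
where the second term is omitted if $j=0$ and the third if $j=k$. Then $\bar\phi$ is a modulus, and~\eqref{eq:question} holds for all nonatomic $k$-germs if and only if $\bar\phi\le C\psi$ on $(0,L)$ for some $C$.
\end{corollary}

\begin{proof}
Call the last two terms $\phi_-$ and $\phi_+$. The substitution $\tau=tu$ shows that they are continuous and nondecreasing on $[0,\infty)$. The integral in~\eqref{eq:adm} is at most $\phi_-(t)/t^m$ if $m\le j$, and at most $\phi_+(s)/s^m$ if $m>j$. Hence $(\phi,\bar\phi)$ is admissible.

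Conversely, let $(\phi,\psi)$ be admissible. It suffices to bound $\phi_\pm$ by $C\psi$ near $0$. If $j<k$, use~\eqref{eq:adm} with $m=j+1$ and a fixed $t$, to get $\phi_+(s)/s^{j+1}\le M\psi(s)/s^{j+1}+C$. The left hand side diverges as $s\to0$, so $\phi_+\le2M\psi$ near $0$. Now let $j\ge1$. If $\liminf_{s\to0}\psi(s)/s^j=0$, then~\eqref{eq:adm} with $m=j$ gives $\phi_-\le M\psi$. Otherwise $\phi_-(t)\le Ct^j\le C'\psi(t)$ near $0$.
\end{proof}

If $\phi(t)=t^m$ on $[0,L]$ with $m\in\{1,\dots,k\}$, then $\bar\phi(t)$ is comparable to $t^m(1+\log(L/t))$ there. So the logarithm in Corollary~\ref{cor:powers}(ii) is optimal.

\subsection{Dini gauges}
Here $D$ is an arbitrary set, and the gauges need not be monotone or locally bounded. For $k\le2$ the next statement contains the existence theorem of~\cite{ST}.

\begin{theorem}[sewing, Dini gauges]\label{thm:dini}
For every strong $k$-Dini gauge $\gu\in\germ^{k+1}(D)$ there is a $k$-Dini gauge $\gv\in\germ^k(D)$ with the following property. Let $\omega\in\germ^k(D)$ satisfy $[\delta\omega]^\circ_\gu<\infty$, and let at least one of $\gu$ and $\delta\omega$ be Borel. Then there is a $k$-germ $\rho$ such that
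\[
[\rho]_\gv\le[\delta\omega]^\circ_\gu\qquad\text{and}\qquad\omega-\rho\ \text{ is closed on $k$-planes.}
\]
If $\omega$ is nonatomic, then it is sewable and $\sew\omega=\omega-\rho$.

If $\gu$ is Borel, or invariant under isometries, then so is $\gv$. If $\gu=\diam^\gamma$ with $\gamma>k$, then $\gv\le C\diam^\gamma$. If $\gu$ and $\tilde\gu$ are continuous, then $\gv$ is continuous, and $\rho$ is continuous whenever $\omega$ is.
\end{theorem}

\begin{example}[measurability is needed]
Let $\lambda\colon\R\to\R$ be additive but not linear, and put $\omega([pq])=p\lambda(q)-q\lambda(p)$ on $D=\R$. This germ is nonatomic, and $\delta\omega([pqr])=\omega([q-p,\,r-p])$ is not identically zero. The gauge $\gu=|\delta\omega|$ is invariant under isometries and satisfies $\gu(2^{-n}T)=4^{-n}\gu(T)$, so it is strong $1$-Dini. Since $\lambda$ is linear over the rationals, $E'\omega=\omega$. If $\omega$ were sewable, Lemma~\ref{lem:riemann} would give $\sew\omega=\omega$, but $\omega$ is not regular.
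\end{example}

\subsection{Side compensators}
A germ that does not vanish on degenerate simplices can still be sewn after subtracting a coboundary. The germ $\eta$ below plays the role of the side compensators used for $k=2$ in~\cite{ST,AST}.

\begin{theorem}[sewing without nonatomicity]\label{thm:side}
Let $k\ge2$ and $\omega\in\germ^k(D)$. In each of the following cases, $\omega=A+\delta\eta+\rho$ with $A$ regular.
\begin{enumerate}[(i)]
\item Suppose that $[\omega]^\circ_\gw+[\delta\omega]^\circ_\gu<\infty$, where $\gw$ is strong $(k-1)$-Dini, $\gu$ is strong $k$-Dini, and both are Borel. Then $\rho$ is as in Theorem~\ref{thm:dini}, $|\eta|$ is bounded by a $(k-1)$-Dini gauge, and $A=\lim_n(E^n)'\omega$.
\item Suppose that $D$ is bounded and convex, and that $[\omega]^\circ_\beta+[\delta\omega]^\circ_\gamma<\infty$, where $0\le\beta\le\gamma$, $\beta\notin\{1,\dots,k-1\}$ and $\gamma\notin\{1,\dots,k\}$. Then $[\eta]_\beta+[\rho]_\gamma<\infty$.
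\end{enumerate}
\end{theorem}

\section{Z\"ust integrals as limits of discrete sums}\label{sec:zust}

In this section and the next, $D$ is bounded and convex, and $g^0,\dots,g^k$ are functions on $D$ with $[\delta g^i]_{\beta_i}<\infty$, where $\beta_i\in(0,1]$. We put $\gamma_i:=\beta_i+\dots+\beta_k$.

If $\gamma_0>k$, then $\gamma_i>k-i$ for $0\le i\le k$. The simplicial version of Z\"ust's construction (see~\cite{ST,CS}) defines $A^i=g^i\,\dd g^{i+1}\wedge\dots\wedge\dd g^k$ by the recursion
\begin{equation}\label{eq:zust}
A^k=g^k,\qquad A^i=\sew(g^i\cup\delta A^{i+1}).
\end{equation}
Theorem~\ref{thm:side} replaces these $k$ successive limits with a single one, which involves only point values of the functions. For $k=2$, a result of this kind is the subject of~\cite{AST}.

\begin{proposition}[discrete sums]
If $\gamma_0>k$, then~\eqref{eq:zust} is well defined, and for every $S\in\simp^k(D)$
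\[
A^0(S)=\lim_{n\to\infty}\ang{E^nS,\ g^0\cup\delta g^1\cup\dots\cup\delta g^k}.
\]
\end{proposition}

\begin{proof}
The $(k-i)$-germ $\omega^i=g^i\cup\delta g^{i+1}\cup\dots\cup\delta g^k$ satisfies $[\omega^i]_{\gamma_{i+1}}+[\delta\omega^i]_{\gamma_i}<\infty$ for $i<k$. Theorem~\ref{thm:side}(i) gives $\omega^i=A^i+\delta\eta^i+\rho^i$, where $A^i:=\lim_n(E^n)'\omega^i$ is regular and $[\rho^i]_{\gamma_i}<\infty$. (For $i=k-1$ use Theorem~\ref{thm:dini} and $\eta^i=0$. For $i=k$ put $A^k=\omega^k=g^k$ and $\rho^k=0$.) In particular $[\delta A^i]_{\gamma_i}<\infty$. We check that these germs satisfy~\eqref{eq:zust}. One has
\[
\omega^i=g^i\cup\delta\omega^{i+1}=g^i\cup\delta A^{i+1}+\delta(g^i\cup\rho^{i+1})-\delta g^i\cup\rho^{i+1}.
\]
The first term on the right is nonatomic and its coboundary is $O(\diam^{\gamma_i})$, so it is sewable. The Riemann sums of the other two terms tend to zero by Lemma~\ref{lem:riemann}.
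\end{proof}

\section{More irregular forms and their correctors}\label{sec:rough}

Theorem~\ref{thm:existence} allows us to run the recursion~\eqref{eq:zust} with no lower bound on the exponents. The outcome is an extension theorem for forms, in the spirit of~\cite{LV,BZ}.

\begin{theorem}[extension]\label{thm:extension}
Suppose that $\gamma_i\notin\{1,\dots,k-i\}$ for $0\le i<k$. There are regular germs $A^i\in\germ^{k-i}(D)$, multilinear in $(g^i,\dots,g^k)$, such that $A^k=g^k$ and, for $0\le i<k$,
\[
[A^i-g^i\cup\delta A^{i+1}]_{\gamma_i}+[\delta A^i]_{\gamma_i}\le C\prod_{l=i}^k[\delta g^l]_{\beta_l},
\]
where $C$ depends only on $k$, $d$ and the exponents. They are continuous if $D$ is open, and they agree with~\eqref{eq:zust} if $\gamma_0>k$.
\end{theorem}

\begin{proof}
Suppose that $A^{i+1}$ has been constructed. The germ $\omega=g^i\cup\delta A^{i+1}$ is nonatomic, and $[\delta\omega]_{\gamma_i}\le[\delta g^i]_{\beta_i}[\delta A^{i+1}]_{\gamma_{i+1}}$. Put $A^i=\omega-R\omega$, where $R$ is given by Theorem~\ref{thm:existence} in degree $k-i$ with $\phi(t)=\psi(t)=t^{\gamma_i}$. Both bounds follow from that on $R\omega$, since $\delta A^i=\delta\omega-\delta R\omega$. If $\gamma_i>k-i$, then $A^i=\sew\omega$ by definition.
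\end{proof}

\begin{remark}[correctors]
In~\cite[Section 5]{ST}, integration below the threshold is based on a \emph{corrector}: a nonatomic germ whose coboundary cancels that of $\omega=g^0\cup\delta A^1$ up to a strong $k$-Dini gauge. To be useful it must be of higher order than $\omega$, and correctors are exhibited there in particular examples. Under the assumptions of Theorem~\ref{thm:extension}, the germ $R\omega$ is nonatomic, has order $\gamma_0>\gamma_1$, and cancels $\delta\omega$ exactly on every $k$-plane. We do not claim that, for $\gamma_0<k$, the germ $A^0$ obeys the chain rule or equals the classical integral for smooth data.
\end{remark}

\appendix

\section{Decomposition of simplices at a given scale}\label{app:dec}

\begin{proposition}\label{prop:scale}
Let $D$ be convex and $r\in(0,\infty]$. For $0\le j,m\le k$ there are linear maps
\[
\sigma^m\colon\chain^j(D)\to\chain^j(D),\qquad H\colon\chain^j(D)\to\chain^{j+1}(D)
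\]
such that, with $\sigma:=\sigma^0+\dots+\sigma^k$, the following properties hold for every simplex $S$.
\begin{enumerate}[(i)]
\item $\Id-\sigma=\partial H+H\partial$.
\item Each $\sigma^m$ vanishes on null chains. Hence $(\sigma^m)'\omega$ is regular for every germ $\omega$.
\item The chains $\sigma^mS$ and $HS$ lie in $\aff S$.
\item The chain $\sigma^mS$ has mesh at most $r$, and $\norm{\sigma^mS}\le\cc\,(\diam S/r)^m$.
\item If $\diam S\le r$, then $HS$ has mesh at most $r$, and $\norm{HS}\le\cc$.
\item If $D$ is open, then $(\sigma^m)'$ and $H'$ preserve continuity of germs.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varepsilon=r/(k+1)^2$. Fix a smooth, nonnegative, locally finite partition of unity $(\chi_z)$ on $\R^d$, such that $\supp\chi_z$ lies in an open ball $O_z$ of diameter $\varepsilon$ and $\sum_z|\nabla\chi_z|\le\cc/\varepsilon$. If $r=\infty$, take the single function $1$, with $O_z=\R^d$. For each plane $W$ that meets $O_z\cap D$, choose a point $z_W\in W\cap O_z\cap D$.

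\emph{Step 1: two maps in a fixed plane.} For a $j$-simplex $S$ in $W\cap D$, $j\le k$, put
\[
\Pi_WS:=\sum_{z^0,\dots,z^j}\Bigl(\int_S\chi_{z^0}\,\dd\chi_{z^1}\wedge\dots\wedge\dd\chi_{z^j}\Bigr)\,[z^0_W\dots z^j_W].
\]
For $j=0$ this reads $\Pi_W[p]=\sum_z\chi_z(p)[z_W]$. If a coefficient is not zero, then some $x\in\conv S$ belongs to all the $O_{z^i}$. So the points $z^i_W$ are defined and lie within distance $\varepsilon$ of $x$. Clearly $\Pi_W$ vanishes on null chains, and
\begin{equation}\label{eq:pi}
\norm{\Pi_WS}\le\cc\,(\diam S/\varepsilon)^j .
\end{equation}
In $\partial\Pi_WS$, the terms in which $z^i_W$ is omitted cancel for each $i\ge1$, because $\sum_z\dd\chi_z=0$. Omitting $z^0_W$ and summing over $z^0$ produces the coefficient
\[
\int_S\dd\chi_{z^1}\wedge\dots\wedge\dd\chi_{z^j}=\int_{\partial S}\chi_{z^1}\,\dd\chi_{z^2}\wedge\dots\wedge\dd\chi_{z^j}.
\]
Thus $\partial\Pi_W=\Pi_W\partial$.

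Define inductively $K_WS:=[p_0,\,S-\Pi_WS-K_W\partial S]$, where $p_0$ is the first vertex of $S$. The base of the cone is a cycle: for $j=0$ because $\sum_z\chi_z=1$, and for $j\ge1$ by induction. Hence
\begin{equation}\label{eq:K}
\Id-\Pi_W=\partial K_W+K_W\partial .
\end{equation}
By convexity $K_WS$ is a chain in $W\cap D$. Its vertices lie within distance $\varepsilon$ of $\conv S$, and $\norm{K_WS}\le\cc$ if $\diam S\le2(k+1)\varepsilon$.

\emph{Step 2: the maps $\sigma^m$.} On $0$-chains let $\sigma^0=\Id$ and $\sigma^m=0$ for $m\ge1$. Let $j\ge1$. On degenerate $j$-simplices put $\sigma^m=0$. If $S$ is a nondegenerate $j$-simplex and $W=\aff S$, put
\begin{equation}\label{eq:sigma}
\sigma^mS:=\begin{cases}K_W\sigma^m\partial S&\text{if }m<j,\\ \Pi_WS&\text{if }m=j,\\ 0&\text{if }m>j.\end{cases}
\end{equation}
By induction $\sigma^mS$ lies in $\aff S$, so this makes sense.

We prove (ii) by induction on $j$. A null $0$-chain is zero. Let $Z$ be a null $j$-chain, $j\ge1$, and let $Z_W$ be the part of $Z$ formed by the nondegenerate simplices that span the $j$-plane $W$. Integration over $Z_W$ is given by a density with respect to the $j$-dimensional measure on $W$, and distinct $j$-planes meet in sets of measure zero. So each $Z_W$ is null. Then $\Pi_WZ_W=0$, and $\sigma^m\partial Z_W=0$ by the inductive hypothesis. Hence $\sigma^mZ=0$. Note also that~\eqref{eq:sigma} remains true for a degenerate $S$ and any $j$-plane $W$ containing it, since both sides vanish.

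Next, each simplex of $\sigma^mS$ lies in a ball of radius $(j+1)\varepsilon$ centred at a point of $\conv S$. This holds for $m=j$ by Step 1, and each application of $K_W$ increases the radius by at most $\varepsilon$. So the mesh is at most $2(k+1)\varepsilon\le r$. Moreover, for $m<j$ we get $\norm{\sigma^mS}\le\cc\norm{\sigma^m\partial S}$. Descending to the $m$-faces of $S$ and using~\eqref{eq:pi}, we obtain (iv).

\emph{Step 3: $\partial\sigma S=\sigma\partial S$, and $S-\sigma S$ is null.} We argue by induction on $j$, the case $j=0$ being trivial. If $S$ is degenerate, both claims follow from (ii). Otherwise $\sigma S=\Pi_WS+K_WY$, where $Y=\sigma\partial S$. By the inductive hypothesis $\partial Y=0$ and $Y-\partial S$ is null, so that $\Pi_WY=\Pi_W\partial S$. By~\eqref{eq:K},
\[
\partial\sigma S=\Pi_W\partial S+Y-\Pi_WY=Y .
\]
Thus $S-\sigma S$ is a $j$-chain in the $j$-plane $W$ whose boundary is null. Every smooth $j$-form on $W$ is exact, so this chain is null.

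\emph{Step 4: the homotopy.} Let $b_S$ be the barycentre of the vertices of $S$. Put $H=0$ on $0$-chains, and
\[
HS:=[b_S,\ S-\sigma S-H\partial S].
\]
By Step 3 and induction the base of the cone is a cycle, which gives (i). Property (iii) is clear.

Let $\diam S\le r$. Then $\norm{HS}\le\cc$ by (iv). Each simplex of $HS$ has the form $[b_{F_0},\dots,b_{F_i},U]$, where $S=F_0\supset\dots\supset F_i$ are faces, and $U$ is either $F_i$ or a simplex of $\sigma F_i$. In the first case it lies in $\conv S$. In the second case $\diam U\le r$, and $U$ lies within distance $(k+1)\varepsilon=r/(k+1)$ of a point $x\in\conv F_i$. For $l\le i$ we have $x\in\conv F_l$, hence $|b_{F_l}-x|\le kr/(k+1)$. So the diameter is again at most $r$, and (v) follows.

\emph{Step 5: continuity.} Let $D$ be open. The planes of a given dimension that meet the open convex set $O_z\cap D$ form an open subset of the affine Grassmannian. On this subset we can choose $z_W$ continuously: locally, project a fixed point of $O_z\cap D$ orthogonally onto $W$, and then glue these choices by a partition of unity.

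Write $Z_i\to Z$ if, for large $i$, $Z_i=\sum_la_{il}U_{il}$ and $Z=\sum_la_lU_l$ with a fixed number of terms, where $a_{il}\to a_l$ and $U_{il}\to U_l$ as simplices in $D$. Zero coefficients are allowed. In this case $\ang{Z_i,\omega}\to\ang{Z,\omega}$ for continuous $\omega$. Suppose that $W_i\to W$ and $S_i\to S$, with $S_i$ in $W_i$. For large $i$, only the indices $z$ with $\supp\chi_z\cap\conv S\ne\emptyset$ contribute to $\Pi_{W_i}S_i$, and for these $z_{W_i}\to z_W$. Therefore $\Pi_{W_i}S_i\to\Pi_WS$ and $K_{W_i}S_i\to K_WS$, with all the $U_{il}$ in $W_i$.

We claim that every sequence $S_i\to S$ of $j$-simplices has a subsequence along which $\sigma^mS_i\to\sigma^mS$, with the $U_{il}$ in $\aff S_i$. This is clear if $j=0$, or if infinitely many $S_i$ are degenerate. Otherwise, along a subsequence, $W_i=\aff S_i$ converges to a $j$-plane $W$ containing $S$. Formula~\eqref{eq:sigma} holds for $S$ and $W$ even if $S$ is degenerate, so the claim follows from the previous paragraph and induction on $j$. By its definition, $HS_i$ then converges to $HS$ along a subsequence too. Since this applies to every subsequence of $(S_i)$, we obtain (vi).
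\end{proof}

\begin{corollary}[additivity]\label{cor:null}
On a convex set, regular germs vanish on null chains.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:homotopy}, a regular germ satisfies $A=\sigma'A$.
\end{proof}

\section{Proofs of the results on arbitrary moduli}\label{app:moduli}

\subsection{Proof of Theorem~\ref{thm:existence} (existence)}
None of the choices below depends on $\omega$, and all the operations are linear. In the estimates we assume that $[\delta\omega]^\circ_\phi\le1$. Let $L=\diam D$. If $L<\infty$, we replace $\phi$ with $\phi(\min\{\cdot,L\})$ and note that~\eqref{eq:adm} extends to $t=L$.

\emph{Step 1: choice of the scales.} Let $I=\{n\in\Z:\phi(0)<2^n<\sup\phi\}$. For $n\in I$ choose $r_n\in(0,L)$ with $\phi(r_n)=2^n$. If $\phi$ is unbounded, let $\bar I=I$. Otherwise let $\bar I=I\cup\{n_*\}$, where $n_*$ is the least integer with $2^{n_*}\ge\sup\phi$, and put $r_{n_*}=r_{n_*}^+=\infty$. Then $\bar I$ is an interval of integers, $n+1\in\bar I$ for $n\in I$, and $(r_n)$ is strictly increasing. For $n\in I$ put $r_n^+=\min\{2r_n,r_{n+1}\}$. For all $n\in\bar I$ we have $\phi(t)\le2^{n+1}$ when $t\le r_n^+$.

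For $t>0$ let $N(t)$ be the least $N\in\bar I$ with $t\le r_N$. It exists because $\sup_n r_n=\infty$, and because $t\le r_N$ implies $0<\phi(t)\le2^N$. Either $N(t)-1\in I$ and $r_{N(t)-1}<t$, or $2^{N(t)-1}\le\phi(0)$. In both cases
\begin{equation}\label{eq:N}
2^{N(t)}\le2\phi(t).
\end{equation}

\emph{Step 2: a solution for each scale.} For $n\in\bar I$ let $\sigma_n^m$, $\sigma_n$ and $H_n$ be given by Proposition~\ref{prop:scale} with $r=r_n^+$, and put $\rho_n:=H_n'\delta\omega$. By~\eqref{eq:dual}, the germ
\[
\omega-\rho_n=\sigma_n'\omega+\delta H_n'\omega
\]
is closed on $k$-planes. The simplices of $H_nS$ are degenerate, so Proposition~\ref{prop:scale}(v) gives
\begin{equation}\label{eq:rho}
|\rho_n(S)|\le\cc\,2^n\quad\text{if }\diam S\le r_n^+ .
\end{equation}

\emph{Step 3: splitting the increments.} Let $n\in I$. The germ $B_n:=\rho_{n+1}-\rho_n$ is closed on $k$-planes, and $|B_n(S)|\le\cc2^n$ if $\diam S\le r_n^+$. By Remark~\ref{rem:homotopy}, $B_n=\sigma_n'B_n+\delta H_n'B_n$. Take a continuous function $\theta_n$ with values in $[0,1]$, equal to $1$ on $[0,r_n]$ and to $0$ on $[r_n^+,\infty)$. Define
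\[
G_n^0:=(\sigma_n^0)'B_n+\delta\bigl(\theta_n(\diam)\,H_n'B_n\bigr),\qquad G_n^m:=(\sigma_n^m)'B_n\quad(1\le m\le k).
\]
All these germs are closed on $k$-planes, and
\begin{equation}\label{eq:split}
\rho_{n+1}(S)-\rho_n(S)=\sum_{m=0}^kG_n^m(S)\quad\text{if }\diam S\le r_n .
\end{equation}
By Proposition~\ref{prop:scale}(iv) and (v),
\begin{equation}\label{eq:G}
|G_n^m(S)|\le\cc\,2^n\Bigl(\frac{\diam S}{r_n}\Bigr)^m\quad\text{for \emph{every} $S$ and $0\le m\le k$.}
\end{equation}

\emph{Step 4: where to start the sums.} Fix $m\in\{1,\dots,k\}$ and put $w(t)=\psi(t)/t^m$ for real $t$ with $0<t\le L$. We use the identity $r_n^{-m}=t^{-m}+m\int_{r_n}^t\tau^{-m-1}\dd\tau$ and the inequality $\sum_{r_n\le\tau}2^n\le2\phi(\tau)$. For $s<t$ they give
\[
\sum_{s\le r_n<t}\frac{2^n}{r_n^m}\le\frac{2\phi(t)}{t^m}+2m\int_s^t\frac{\phi(\tau)}{\tau^{m+1}}\,\dd\tau\le\cc M\bigl(w(s)+w(t)\bigr).
\]
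Choose $t_i$ with $w(t_i)\to\inf w$. After passing to a subsequence, $\one_{\{r_n<t_i\}}$ converges for each $n\in I$ to some $\lambda_n^m\in\{0,1\}$. Apply the last estimate to the interval between $t$ and $t_i$, and recall that $r_n<t$ if and only if $n<N(t)$. By Fatou's lemma,
\begin{equation}\label{eq:lambda}
\sum_{n\in I}\bigl|\one_{\{n<N(t)\}}-\lambda_n^m\bigr|\,\frac{2^n}{r_n^m}\le\cc M\,\frac{\psi(t)}{t^m}.
\end{equation}
For $m=0$ put $\lambda_n^0=0$. Then~\eqref{eq:lambda} holds too, by~\eqref{eq:N} and $\phi\le M\psi$.

\emph{Step 5: definition of $R$.} Given $S$, take $N\in\bar I$ with $\diam S\le r_N$ and put
\begin{equation}\label{eq:R}
R\omega(S):=\rho_N(S)-\sum_{m=0}^k\sum_{n\in I}\bigl(\one_{\{n<N\}}-\lambda_n^m\bigr)G_n^m(S).
\end{equation}
Changing $N$ alters only finitely many terms. So, by~\eqref{eq:G} and~\eqref{eq:lambda}, for each $N$ the series converge uniformly on simplices of bounded diameter. By~\eqref{eq:split}, the right hand side does not change when $N$ is replaced with $N+1$. Thus $R\omega$ is well defined.

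If $t=\diam S>0$, take $N=N(t)$. Then~\eqref{eq:N}, \eqref{eq:rho}, \eqref{eq:G} and~\eqref{eq:lambda} give $|R\omega(S)|\le\cc M\psi(t)$. If $\diam S=0$, the same bound holds for all small $t>0$, and we let $t\to0$. This proves (i).

Let $T$ be a degenerate $(k+1)$-simplex, and use in~\eqref{eq:R} the same $N$ for all its faces. Since $\omega-\rho_N$ and all the $G_n^m$ are closed on $k$-planes, we get $\ang{\partial T,\omega-R\omega}=0$. Property (iii) follows from Proposition~\ref{prop:scale}(iii). If $\omega$ is nonatomic and $S$ is degenerate, then $\omega$ vanishes on all $k$-simplices in $D\cap\aff S$, so $R\omega(S)=0$ by (iii). This completes the proof of (ii). Finally, (iv) follows from Proposition~\ref{prop:scale}(vi) and the uniform convergence in~\eqref{eq:R}. \qed

\subsection{Proof of Theorem~\ref{thm:necessity} (necessity)}

\emph{Step 1: a uniform estimate.} Put $\Phi(r)=(1+r)^k\phi(1+r)$. The continuous, alternating, nonatomic $k$-germs with
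\[
\norm{\omega}_X:=[\delta\omega]_\phi+[\omega]_\Phi<\infty
\]
form a Banach space $X$. Let $Z$ be a null chain of nondegenerate $k$-simplices. If $\omega\in X$ and $A$ is as in the assumption, Corollary~\ref{cor:null} gives
\[
|\ang{Z,\omega}|=|\ang{Z,\omega-A}|\le[\omega-A]_\psi\ang{|Z|,\psi(\diam)}.
\]
By the uniform boundedness principle, there is $C$ such that
\begin{equation}\label{eq:ubp}
|\ang{Z,\omega}|\le C\norm{\omega}_X\ang{|Z|,\psi(\diam)}\quad\text{for all such $Z$ and all $\omega\in X$.}
\end{equation}

Choose orthonormal coordinates in which $[0,t_0)^k\times\{0\}\subseteq D$, where $t_0>0$, and $t_0=\infty$ if $D=\R^d$. For a coordinate box $P\subset[0,t_0)^k$, let $[P]$ be the signed sum of the $k!$ simplices obtained by stretching the triangulation~\eqref{eq:freud} of the unit cube. This chain represents integration over $P$. Each of its simplices contains a main diagonal of $P$, and so has the same diameter as $P$.

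We test~\eqref{eq:ubp} on germs of the form
\[
\omega(S)=g(\diam S)\,\mu(S),\qquad\mu(S)=\int_Sb(x^1,\dots,x^k)\,\dd x^1\wedge\dots\wedge\dd x^k,
\]
with $g$ continuous and $b$ bounded and Borel. Here $\mu(S)$ is the signed integral of $b$ over the projection of $S$ to $\R^k$. So $\mu$ and $\omega$ are continuous, alternating and nonatomic, and $\delta\mu=0$.

\emph{Step 2: the first condition.} Let $0<t<t_0$. Take $b=1$ and $g(r)=\theta(r)\phi(r)r^{-k}$, where $\theta$ is continuous with values in $[0,1]$, vanishes on $[0,t/2]$, and satisfies $\theta(t)=1$. Then $|\omega|\le\phi(\diam)$, so $\norm{\omega}_X\le k+3$. Let $Q\subset[0,t_0)^k$ be a cube of diameter $t$, cut it into $2^k$ equal cubes $Q_i$, and put $Z=[Q]-\sum_i[Q_i]$. Then $\ang{Z,\omega}=k^{-k/2}\phi(t)$, and~\eqref{eq:ubp} gives $\phi(t)\le C\psi(t)$.

\emph{Step 3: the integral conditions.} Let $1\le m\le k$ and $0<s<t<t_0$. Put $a=s/\sqrt k$ and
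\[
b=a^{m-k}\,\one_{\R^m\times[0,a]^{k-m}},\qquad g(r)=\int_r^1\one_{[s,t]}(\tau)\frac{\phi(\tau)}{\tau^{m+1}}\,\dd\tau .
\]
By Fubini's theorem $|\mu|\le\diam^m$. Moreover $r^m|g(r)-g(r')|\le\phi(r')$ for $r\le r'$. If $T$ is a $(k+1)$-simplex and $\partial T=\sum_i(-1)^iT_i$, then $\delta\mu=0$ gives
\[
|\delta\omega(T)|=\Bigl|\sum_i(-1)^i\bigl(g(\diam T_i)-g(\diam T)\bigr)\mu(T_i)\Bigr|\le(k+2)\,\phi(\diam T).
\]
Also $r^m|g(r)|\le\phi(1)$ for $r\le1$, and $|g(r)|\le\phi(r)$ for $r\ge1$. Hence $\norm{\omega}_X\le k+3$.

Let $N=\lfloor t/s\rfloor$. The box $P=[0,Na]^m\times[0,a]^{k-m}$ is the union of $N^m$ cubes $Q_i$ of diameter $s$. Its diameter $t'$ satisfies $s\le t'\le t$ and $t'\ge Na\ge t/(2\sqrt k)$. For $Z=\sum_i[Q_i]-[P]$, the estimate~\eqref{eq:ubp} yields
\[
(Na)^m\int_s^{t'}\frac{\phi(\tau)}{\tau^{m+1}}\,\dd\tau=\ang{Z,\omega}\le C\bigl(N^m\psi(s)+\psi(t)\bigr).
\]
The integral from $t'$ to $t$ is at most $\phi(t)/(t')^m\le C\psi(t)/t^m$, by Step 2. This proves admissibility on $(0,t_0)$. If $D$ is bounded, admissibility on $(0,\diam D)$ follows, because $\phi(\tau)$, $\psi(\tau)$ and $\tau$ are bounded above and away from zero on $[t_0/2,\diam D]$. \qed

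\section{Proofs of the results on Dini gauges and side compensators}\label{app:dini}

The main point is that the Riemann sums of $\omega$ over the boundary of a degenerate $(k+1)$-simplex tend to zero. To show this we fill the subdivided boundary with $O(2^{nk})$ small simplices. The Dini condition is not uniform in the shape, so the filling has to be chosen among the shapes on which the gauge is already small.

\begin{lemma}[filling]\label{lem:filling}
Let $\gu\in\germ^{k+1}(D)$ be $k$-Dini, let $[\delta\omega]^\circ_\gu\le1$, and let $\gu$ or $\delta\omega$ be Borel. Then $\ang{E^n\partial T,\omega}\to0$ for every degenerate $T\in\simp^{k+1}(D)$.
\end{lemma}

\begin{proof}
Put $P=\conv T$, $W=\aff T$ and $Z_n=E^n\partial T=\partial E^nT$. All $(k+1)$-simplices in $W$ are degenerate. If $P$ is a point, then $\gu(T)=0$ by the Dini condition, so $\ang{Z_n,\omega}=\ang{E^nT,\delta\omega}=0$. Assume now that $P$ is not a point, and let $r_n=k2^{-n}\diam T$. The constants below may depend on $T$, but not on $n$.

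\emph{Step 1: a first filling.} The chain $Z_n$ is a null cycle with mesh at most $r_n$, and $\norm{Z_n}\le(k+2)2^{nk}$. Apply Proposition~\ref{prop:scale} on $P$ with $r=r_n$, and put $Y_n=HZ_n$. Then $Y_n$ is a chain in $P$ with mesh at most $r_n$, and
\[
\partial Y_n=Z_n,\qquad\norm{Y_n}\le\cc\,2^{nk}.
\]

\emph{Step 2: a cost for each simplex.} Let $f$ be one of $\gu$ and $|\delta\omega|$ that is Borel. For $U\in\simp^{k+1}(W)$, let $f^*(U)$ be the supremum of $f$ over the translates of $U$ contained in $P$, and $0$ if there are none. Then $f^*$ is invariant under translations, and $|\delta\omega|\le f^*\le\gu$ on simplices in $P$. Every $U$ has a small homothetic copy in $P$, so $2^{nk}f^*(2^{-n}U)\to0$. For $c\ge0$ the set $\{f^*>c\}$ is a projection of a Borel set, and so are its sections. Such sets are Lebesgue measurable~\cite[Theorem 21.10]{Kec}, which justifies the averages below.

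Put $b_n(U)=\min\{1,2^{nk}f^*(U)\}$. For a $j$-simplex $S=[p_0\dots p_j]$ in $W$ with $j\le k$, define $b_n(S)$ as the average of
\[
b_n([y_1\dots y_{k+1-j}\,p_0\dots p_j])
\]
when the $y_i$ range independently over the ball of $W$ with centre $p_j$ and radius $3r_n$. By Fubini's theorem,
\begin{equation}\label{eq:average}
b_n(S)\ \text{ is the average of $b_n([y,S])$ over $y$ in this ball.}
\end{equation}
The function $b_n$ is invariant under translations. By rescaling and dominated convergence, $b_n(2^{-n}S)\to0$ for each fixed $S$.

Let $\mathcal F_n$ consist of all faces of the pieces of $E^nS$, where $S$ runs over the $k$-faces of $T$. Each member of $\mathcal F_n$ is a translate of $2^{-n}U$, with $U$ in a finite list of simplices in $W$ that does not depend on $n$. Therefore
\[
\beta_n:=\max_{\mathcal F_n}b_n\to0 .
\]
By translation invariance, $b_n([y])\le\beta_n$ for every $y\in W$.

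\emph{Step 3: a filling of small cost.} For each $j$-simplex $S$ in $P$ with $j\le k+1$ and $\diam S\le r_n$, we construct a $j$-chain $\Theta S$ in $P$ with $\partial\Theta S=\Theta\partial S$. It will be a signed sum of at most $(j+1)!$ simplices, each vertex of which lies within distance $r_n$ of a vertex of $S$, and on all faces of which $b_n\le C_j\beta_n$.

If $j=0$ or $S\in\mathcal F_n$, put $\Theta S=S$. This is consistent, because $\mathcal F_n$ contains the faces of its members. Otherwise, arguing by induction on $j$, put
\[
\Theta S=[y,\Theta\partial S]\quad\text{for a suitable }y\in P_n:=p_0+2^{-n}(P-p_0)\subseteq P,
\]
where $p_0$ is the first vertex of $S$. The chain $\Theta\partial S$ is a cycle and $|y-p_0|\le r_n$, so only the bound on $b_n$ needs proof. The new faces are $[y]$ and the simplices $[y,F]$, where $F$ is a face of a simplex of $\Theta\partial S$. The set $P_n$ lies in the ball of radius $3r_n$ around any vertex of $F$, and fills a fraction of this ball that does not depend on $n$. By~\eqref{eq:average}, the average of $b_n([y,F])$ over $y\in P_n$ is at most $Cb_n(F)\le CC_{j-1}\beta_n$. The number of faces $F$ is bounded, so some $y\in P_n$ satisfies $\sum_Fb_n([y,F])\le C_j\beta_n$. This completes the construction.

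Now $\partial\Theta Y_n=\Theta Z_n=Z_n$. As soon as $C_{k+1}\beta_n<1$, we have $|\delta\omega|\le C_{k+1}\beta_n2^{-nk}$ on each simplex of $\Theta Y_n$. Hence
\[
|\ang{Z_n,\omega}|=|\ang{\Theta Y_n,\delta\omega}|\le(k+2)!\,\norm{Y_n}\,C_{k+1}\beta_n2^{-nk}\le C\beta_n\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dini}}
With the notation of Section~\ref{sec:edgewise}, define for $S\in\simp^k(D)$
\[
\gv_n(S):=\ang{h_+E^n_+S,\gu},\qquad\gv:=\sum_{n\ge0}\gv_n .
\]
Let $U$ run over the finitely many simplices in the sum $h_+E_+^{n_0}S$. They depend continuously on $S$. As in~\eqref{eq:pieces}, for $n,l\ge0$ with $n+l\ge n_0$ we have
\begin{equation}\label{eq:vn}
2^{lk}\gv_n(2^{-l}S)\le2^{(n+l)k}\sum_U\gu(2^{n_0-n-l}U).
\end{equation}
The right hand side is $2^{n_0k}$ times a term of the convergent series $\sum_U\tilde\gu(U)$. Taking $l=0$ shows that $\gv$ is finite. Summing over $n$ and letting $l\to\infty$ shows that $\gv$ is $k$-Dini. The claims on invariance, measurability and powers of the diameter are clear from the definition of $\gv$.

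For a $(k+1)$-germ $\xi$ with $[\xi]^\circ_\gu<\infty$, put
\begin{equation}\label{eq:Lambda}
\Lambda\xi(S):=\sum_{n\ge0}\ang{hE^nS,\xi}.
\end{equation}
Only degenerate simplices in $\conv S$ occur here, so $[\Lambda\xi]_\gv\le[\xi]^\circ_\gu$. Let $\rho:=\Lambda\delta\omega$. If $T$ is a degenerate $(k+1)$-simplex, then~\eqref{eq:h}, applied to the cycles $E^i\partial T$, gives
\[
\ang{\partial T,\omega}-\ang{E^n\partial T,\omega}=\sum_{i<n}\ang{hE^i\partial T,\delta\omega}.
\]
Letting $n\to\infty$ and using Lemma~\ref{lem:filling}, we find $\ang{\partial T,\omega-\rho}=0$. If $\omega$ is nonatomic and $S$ is degenerate, then $\omega$ vanishes on $\conv S$, so $\rho(S)=0$. In this case $\omega-\rho$ is regular, and so equals $\sew\omega$.

Finally, suppose that $\gu$ and $\tilde\gu$ are continuous. Then the tails of the series defining $\tilde\gu$ are continuous and tend to zero pointwise. By~\eqref{eq:vn}, for every $S$ and $\varepsilon>0$ some tail of $\sum_n\gv_n$ is smaller than $\varepsilon$ in a neighbourhood of $S$. Hence $\gv$ is continuous. If $\omega$ is continuous, so is $\rho$, since the terms of its series are continuous and bounded by $[\delta\omega]^\circ_\gu\gv_n$. \qed

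\subsection{Proof of Theorem~\ref{thm:side}}
(i) Let $\rho$ and $\gv$ be given by Theorem~\ref{thm:dini}, and put $\xi=\omega-\rho$. Then $[\xi]^\circ_{\gw+\gv}<\infty$, and $\gw+\gv$ is a Borel strong $(k-1)$-Dini gauge. So~\eqref{eq:Lambda}, in degree $k-1$, defines a germ $\eta:=\Lambda\xi$ bounded by a $(k-1)$-Dini gauge. The germ $A:=\xi-\delta\eta$ is closed on $k$-planes.

Let $S$ be a degenerate $k$-simplex. On the convex set $\conv S$ we have $\delta\xi=0$, so $\xi=\delta\zeta$ there for some $(k-1)$-germ $\zeta$. By the preceding proof, applied on $\conv S$ in degree $k-1$, the germ $\zeta-\Lambda\delta\zeta=\zeta-\eta$ is closed on $(k-1)$-planes. Hence $A(S)=\delta(\zeta-\eta)(S)=0$, and $A$ is regular. Lemma~\ref{lem:riemann} gives $(E^n)'\omega\to A$.

(ii) Let $\rho=R\omega$ be given by Theorem~\ref{thm:existence} with $\phi(t)=\psi(t)=t^\gamma$, and put $\xi=\omega-\rho$. Since $D$ is bounded and $\beta\le\gamma$, we have $[\xi]^\circ_\beta<\infty$. Take $\sigma$ and $H$ from Proposition~\ref{prop:scale}, at any scale. By Remark~\ref{rem:homotopy}, $\xi=\sigma'\xi+\delta\zeta$ with $\zeta=H'\xi$. The germ $\sigma'\xi$ is regular, so $[\delta\zeta]^\circ_\beta=[\xi]^\circ_\beta<\infty$. Let $\eta=R\zeta$ be given by Theorem~\ref{thm:existence} in degree $k-1$ with $\phi(t)=\psi(t)=t^\beta$. Then $A:=\sigma'\xi+\delta(\zeta-\eta)$ is regular, and $\omega=A+\delta\eta+\rho$. \qed

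\end{document}
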